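# Exact crossing probabilities for percolation on random triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider critical site percolation on a Boltzmann triangulation whose boundary consists of any number of alternately colored segments. We give an exact formula, valid for all segment lengths, for the joint law of the way the interfaces connect and of their lengths. We then pass to the scaling limit and to the half plane UIPT. For two black segments in the half plane, the limiting crossing probability is a Gaussian average of an elementary function. This answers a question of Angel.

## 1 Introduction

On a random triangulation, the only feature of a boundary segment that matters is its length. The analogue of Cardy's formula should therefore be a function of a few lengths. Angel [1] began the study of these functions by expressing crossing probabilities as hitting probabilities of random walks and, in the limit, of $3/2$-stable processes.

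He could evaluate the result in one case. Suppose the boundary of the half plane UIPT has an infinite white segment, $a$ black vertices, $b$ white vertices and an infinite black segment. Then the probability of a black crossing scales to $\frac2\pi\arctan\sqrt{a/b}$. The next case has two black segments of lengths $a,c$, separated by $b$ white vertices, on an otherwise white boundary. Angel expressed its crossing probability $Q_{a,b,c}$ through a pair of walks, and noted that no closed form for the limit was known [1, §4.1]. His formula for the crossing probability $\widetilde Q_{a,b,c,d}$ in a Boltzmann triangulation is likewise an unevaluated expectation.

Later work took two directions. Richier [14], following Angel and Curien [3], proved that the arctangent formula is universal among several half plane models. Gwynne and Miller [10], Bernardi, Holden and Sun [6], and Holden and Sun [11] identified the scaling limits of percolation on random maps in terms of SLE$_6$ on Liouville quantum gravity. These works describe the limiting objects. As far as we know, no further crossing probability has been evaluated as a function of the lengths.

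In this paper we evaluate the probability of every connection pattern in a Boltzmann triangulation, for any number of segments and at finite size. The generating function is a finite sum of integrals of rational functions against one explicit measure (Theorem 3.1). For four segments there is a single integral, whose value always lies in $\mathbb Q+\mathbb Q\sqrt3/\pi$. The same holds in the half plane, where for example
$$Q_{1,1,1}=\frac5{16},\qquad Q_{2,1,1}=\frac{9\sqrt3}{8\pi}-\frac{23}{96}.$$

The formula also gives the scaling limit for every pattern (Theorem 3.2 and Corollary 4.2). In Angel's three segment problem the limit takes the following form (Theorem 4.5). If $N_1,N_2,N_3$ are independent standard Gaussians and $\omega=e^{2\pi i/3}$, then
$$\lim_{N\to\infty}Q_{\lfloor Na\rfloor,\lfloor Nb\rfloor,\lfloor Nc\rfloor}=\mathbb E\,g\big(\sqrt a\,|N_1|,\sqrt b\,|N_2|,\sqrt c\,|N_3|\big),$$
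where, with the principal logarithm,
$$g(y)=\mathbf 1_{y_1>y_2}+\mathbf 1_{y_3>y_2}-\tfrac12\mathbf 1_{y_1+y_3>y_2}+\frac1{2\sqrt3\,\pi}\operatorname{Re}\sum_{j,k=0}^2\omega^{-j-k}\log\big(y_2-\omega^jy_1-\omega^ky_3\big).\tag{1.1}$$
We obtain such an elementary form only in this case, and we do not treat the UIPT of a polygon.

Two known ideas suggested the main formula. The first is to cut a map along its interfaces. This is done for open lines in the $O(n)$ model in [12, 8], for percolation in [9, 5], and for link patterns in the continuum in [4]. It naturally produces boundaries that are not simple. The second is that simple boundaries are related to general ones as free cumulants are to moments [7]. Our proof uses neither theory. It checks the formula against the exploration process of [2, 1].

Section 2 recalls the exploration process and introduces the measure. Section 3 treats Boltzmann triangulations, and Section 4 the half plane.

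## 2 Background

### 2.1 Triangulations and their exploration

As in [1], triangulations have a simple boundary and no loops, and may have multiple edges. A single edge counts as a triangulation of the 2-gon. The Boltzmann measure on triangulations of an $m$-gon gives weight $2/27$ to each internal vertex. Its partition function is $9^{m-1}\kappa_m/3$, where
$$\kappa_m=\frac{12\,(2m-4)!}{4^m\,m!\,(m-2)!}\sim\bar\kappa(m):=\frac3{4\sqrt\pi}\,m^{-5/2}.$$
We will constantly use the function
$$x(z)=\frac{(1-z)^{3/2}}z=\frac1z-\frac32+\sum_{k\ge1}\kappa_{k+1}z^k.$$

Reveal the triangle on a given boundary edge. The possible outcomes are as follows [1, §2].

- With probability $2\kappa_{m+1}/(3\kappa_m)$ the third vertex is internal, and an $(m+1)$-gon remains.
- With probability $\kappa_{k+1}\kappa_{m-k}/(3\kappa_m)$ it is the boundary vertex at distance $k$ on a given side, and a $(k+1)$-gon and an $(m-k)$-gon remain.
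- If $m=2$, then with probability $1/(3\kappa_2)$ the map is a single edge.

The remaining polygons contain independent Boltzmann triangulations.

In the half plane UIPT the first two probabilities become $2/3$ and $\kappa_{k+1}/3$. The finite part is then a Boltzmann triangulation, and the infinite part is an independent half plane UIPT.

### 2.2 Interfaces and link patterns

Split the boundary of the $m$-gon into segments $1,\dots,2n$ in cyclic order, with $\ell_1,\dots,\ell_{2n}\ge1$ vertices, so that $m=|\ell|=\sum\ell_i$. Color the odd segments black and the even ones white. Color the internal vertices independently, black or white with probability $1/2$.

The percolation interfaces join the $2n$ bichromatic boundary edges in pairs, called *links*. The resulting non-crossing pairing is the *link pattern*. Drawn as chords of a disc, the links cut it into $n+1$ *regions*. Two segments belong to the same cluster exactly when they lie in the same region.

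Let $P_\alpha(\ell)$ be the probability of the pattern $\alpha$. Let $|e|$ be the number of edges, including boundary edges, crossed by the interface of the link $e$. For parameters $q_e\ge0$, put $s_e=3/(3+q_e)$ and
$$F_\alpha(\ell)=\kappa_m\,\mathbb E\Big[\prod_es_e^{|e|};\ \text{the pattern is }\alpha\Big],\qquad\widehat F_\alpha(z)=\sum_\ell F_\alpha(\ell)\prod_iz_i^{\ell_i}.$$
When all $q_e$ vanish, $F_\alpha=\kappa_mP_\alpha$.

### 2.3 A spectral measure

Parametrize $I=[0,3\sqrt3/2]$ by $\lambda=v^3/(1-v^2)$, with $0\le v\le\sqrt3/2$, and define
$$\rho(d\lambda)=\frac{v^2\sqrt{3-4v^2}}{2\pi(1-v^2)^2}\,d\lambda=\frac{v^4(3-v^2)\sqrt{3-4v^2}}{2\pi(1-v^2)^4}\,dv.$$
This is one of the Raney distributions studied in [13]. Its density is $O(\lambda^{2/3})$, and near $0$ it is asymptotic to that of
$$\bar\rho(d\lambda)=\frac{\sqrt3}{2\pi}\lambda^{2/3}\,d\lambda,\qquad\lambda>0.$$

**Lemma 2.1.** *The measure $\rho$ has mass 1. For some $\eta>0$, on the set $\Delta=\{z\ne1:\ |z|\le1+\eta,\ |\arg(1-z)|\le3\pi/5\}$,*
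$$\int\frac{\rho(d\lambda)}{x(z)+\lambda}=z,\qquad\text{and}\qquad|x(z)+\lambda|\gtrsim|1-z|^{3/2}+\lambda\quad(\lambda\in I).$$

*Proof.* With $\sigma=(1-z)^{-1/2}$ we have $1/x=\sigma^3-\sigma$. If $\sigma=\frac2{\sqrt3}\cos\vartheta$, this equals $\frac2{3\sqrt3}\cos3\vartheta$. Hence $x$ maps
$$H=\{\sigma:\ \operatorname{Re}\sigma>0,\ 3(\operatorname{Re}\sigma)^2-(\operatorname{Im}\sigma)^2>1\}$$
conformally onto the complement of $-I$ in the Riemann sphere. On this complement, $z=1-\sigma^{-2}$ is a bounded analytic function of $x$, and $z\sim1/x$ at infinity.

At $x=-\lambda$ the boundary values are $\sigma=(1\pm i\sqrt{3-4v^2})/(2v)$. There $|\operatorname{Im}z|$ is $\pi$ times the density of $\rho$. Cauchy's formula now gives the integral identity and the total mass.

The part of the closed unit disc other than $z=1$ corresponds to $\operatorname{Re}\sigma^2\ge1/2$, which lies in $H$. Near $z=1$, the points of $\Delta$ satisfy $|\arg\sigma|\le3\pi/10<\pi/3$ and $|\arg x|\le9\pi/10+o(1)$. Thus $\Delta$ corresponds to a subset of $H$ when $\eta$ is small, and the inequality holds near $1$. Elsewhere it holds by compactness. ∎

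Write $x_i=x(z_i)$. The lemma gives
$$\int\frac{\rho(d\lambda)}{(x_i+\lambda)(x_j+\lambda)}=-\frac1{B_{ij}},\qquad\text{where}\quad B_{ij}=\frac{x_i-x_j}{z_i-z_j}.\tag{2.1}$$
Letting $z\uparrow1$ in the lemma gives $\int\lambda^{-1}\rho(d\lambda)=1$.

## 3 Crossing probabilities in Boltzmann maps

### 3.1 Diagrams

Fix a pattern $\alpha$. A *bridge* is a pair $\{i,j\}$ of distinct segments in the same region, drawn as a chord between interior points of the two segments. A *diagram* $G$ is a set of bridges, possibly empty, that can be drawn disjointly.

The links and bridges cut the disc into $n+1+|G|$ *cells*. Write $i\sim C$ if the cell $C$ contains a piece of segment $i$, and let $e^+,e^-$ be the cells on the two sides of a link $e$. The weight of $G$ is
$$W(G)=\prod_{\{i,j\}\in G}B_{ij}\int\prod_e\frac1{q_e+\lambda_{e^+}+\lambda_{e^-}}\ \prod_C\Big(\prod_{i\sim C}\frac1{x_i+\lambda_C}\Big)\rho(d\lambda_C).\tag{3.1}$$

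The cells, joined across links, form a forest. Root each tree, and bound each link factor by $1/\lambda_C$, where $C$ is its cell farther from the root. This shows that the product of the link factors is integrable even when $q=0$.

A segment with $k$ bridges meets $k+1$ cells, so the poles of the $B_{ij}$ at $z_i=0$ cancel. Thus $W(G)$ is analytic on $\Delta^{2n}$ and divisible by $z_1\cdots z_{2n}$.

**Theorem 3.1.** *For every $n\ge1$, every link pattern $\alpha$ and all $q_e\ge0$,*
$$\widehat F_\alpha(z)=\sum_GW(G).$$

Informally, the empty diagram counts maps in which different segments may touch, and the bridges remove these contacts by inclusion-exclusion. The proof occupies the next two subsections.

### 3.2 A recursion

Let $e$ be the link that starts between segments 1 and 2, and reveal the triangle on that edge. Write $\equiv$ when two series have the same coefficients at all monomials divisible by $z_1z_2$. We list the contributions to $(3+q_e)F_\alpha(\ell)$.

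If the third vertex is internal and black, or lies in segment 1, the contribution is
$$F_\alpha(\ell_1+1,\ell_2,\dots)+\sum_{k<\ell_1}\kappa_{k+1}F_\alpha(\ell_1-k,\ell_2,\dots).$$
Its generating function is $\equiv(x_1+\frac32)\widehat F_\alpha$. Similarly, an internal white vertex or a vertex of segment 2 gives $(x_2+\frac32)\widehat F_\alpha$.

Suppose the third vertex lies in an odd segment $j\ge3$. The triangle then joins segments 1 and $j$ by a black edge, so the pattern can be $\alpha$ only if they are in the same region of $\alpha$. In that case $\alpha$ splits into two patterns:

- $\beta_j$, on the segments $2,\dots,j$, which contains the link $e$;
- $\alpha_j$, on the segments $*,j+1,\dots,2n$, where $*$ consists of segment 1 and the rest of segment $j$.

If the third vertex is the $r$th vertex of segment $j$, that segment has length $r$ in $\beta_j$, and $*$ has length $\ell_1+\ell_j-r+1$. Summing over $r$ gives a contribution $\equiv R_j$, where
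$$R_j=\widehat F_{\beta_j}\cdot\frac{\widehat F_{\alpha_j}|_{z_*=z_1}-\widehat F_{\alpha_j}|_{z_*=z_j}}{z_1-z_j}.$$
An even segment $j\ge4$ in the region of segment 2 gives the mirror image of this term, which we also call $R_j$. Including the single edge map, we obtain
$$(q_e-x_1-x_2)\widehat F_\alpha\equiv\mathbf 1_{n=1}\,z_1z_2+\sum_jR_j.\tag{3.2}$$

This expresses $F_\alpha(\ell)$ as $s_e$ times a finite sum involving values of $F_\alpha$ and of smaller patterns. By induction on $n$ and on the degree in $s_e$, it has a unique solution in power series in the variables $s$.

### 3.3 Solving the recursion

*Proof of Theorem 3.1.* Put $\Phi_\alpha=\sum_GW(G)$. A link factor equals $s_e/(3-s_e(3-\lambda-\lambda'))$, and $|3-\lambda-\lambda'|\le3$ on $I^2$. So each coefficient of $\Phi_\alpha$ is a power series in $s$, convergent when all $|s_e|<1$. It is enough to show that $\Phi$ satisfies (3.2). The theorem then holds when all $q_e>0$, and for $q_e\ge0$ by dominated convergence.

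Let $C_1,C_2$ be the cells along $e$ that touch segments 1 and 2 respectively. Inside each integral write
$$q_e-x_1-x_2=(q_e+\lambda_{C_1}+\lambda_{C_2})-(x_1+\lambda_{C_1})-(x_2+\lambda_{C_2}).$$
This gives $(q_e-x_1-x_2)\Phi_\alpha=U_0-U_1-U_2$. Here $U_0$ is the sum over diagrams with the factor of $e$ omitted. For $i=1,2$, $U_i$ is the sum with the factor $(x_i+\lambda_{C_i})^{-1}$ omitted.

*The term $U_0$.* If $n=1$, then $U_0=z_1z_2$ by Lemma 2.1. If $n\ge2$, then on at least one side of $e$ the segments $i,j$ at its two ends are distinct. The bridge $\{i,j\}$ can be drawn alongside $e$, so it can be added to any diagram that lacks it.

Adding it creates one new cell, which touches only $i$, $j$ and the link $e$. Since the factor of $e$ is omitted, (2.1) shows that the weight is multiplied by $-1$. The diagrams cancel in pairs, and $U_0=0$.

*The term $U_1$.* If no bridge ends on segment 1, the term does not depend on $z_1$, and so is $\equiv0$. Otherwise $C_1$ is bounded by a bridge $\{1,j\}$. Fix $j$ and cut along this bridge.

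On the side of $C_1$, no factor involves $z_1$. What remains on that side is an arbitrary diagram for $\beta_j$, and these sum to $\Phi_{\beta_j}$. On the other side we have an arbitrary family of disjoint bridges among the segments $j,\dots,2n,1$, other than $\{1,j\}$. Let $V_j$ be the total weight of these families. Then
$$U_1\equiv\sum_jB_{1j}\Phi_{\beta_j}V_j.$$
We claim that
$$V_j=\partial\Phi_{\alpha_j},\qquad\text{where}\quad\partial h=-\frac{h|_{z_*=z_1}-h|_{z_*=z_j}}{x_1-x_j}.\tag{3.3}$$

In a diagram for $\alpha_j$, list the factors that depend on $z_*$ in their order along $*$. They are alternately cell factors and bridge factors. By the Leibniz rule, $\partial$ acts on one of them, while $z_*$ is set to $z_1$ on one side of it and to $z_j$ on the other. For the two types of factor, using (2.1) for the second,
$$\partial\frac1{x_*+\lambda}=\frac1{(x_1+\lambda)(x_j+\lambda)},\qquad\partial B_{*k}=B_{1k}B_{jk}\int\frac{\rho(d\lambda)}{(x_1+\lambda)(x_j+\lambda)(x_k+\lambda)}.$$

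Now take a family counted by $V_j$. Suppose it contains both $\{1,k\}$ and $\{j,k\}$ for some $k$. These two bridges and the cut bound a cell touching only $1,j,k$. Collapsing that cell gives a diagram for $\alpha_j$ with the marked bridge $\{*,k\}$. This accounts for the terms of the second type.

If there is no such $k$, merging segments 1 and $j$ gives a diagram for $\alpha_j$ with a marked cell along $*$. This accounts for the terms of the first type. Both correspondences are bijective and preserve weights, which proves (3.3).

It follows that $-U_1\equiv\sum_{j\text{ odd}}R_j$, with $\Phi$ in place of $\widehat F$. The mirror argument gives the even terms from $-U_2$. Hence $\Phi$ satisfies (3.2). ∎

The theorem has a version off criticality. If vertices are black with probability $p\in(0,1)$, replace $x$ by $x(z)\pm(2p-1)/z$, with the plus sign for black segments. In a cell of either color, replace $\rho$ by the unique linear functional on polynomials that sends $(x(z)+\lambda)^{-1}$, coefficient by coefficient, to $z$. The same proof gives the formula as an identity of formal power series in $z$ and $s$.

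### 3.4 A scaling limit

Define $\overline W(G)$ by making the following substitutions in (3.1):
$$x_i\to\theta_i^{3/2},\qquad B_{ij}\to-\frac{\theta_i^{3/2}-\theta_j^{3/2}}{\theta_i-\theta_j},\qquad\rho\to\bar\rho.$$
Let $\mathcal H$ be the upward oriented contour consisting of the arc $|\theta|=1$, $|\arg\theta|\le3\pi/5$, and the two rays leaving its endpoints radially.

**Theorem 3.2.** *Let $n\ge2$ and $\ell^N/N\to\ell\in(0,\infty)^{2n}$, and evaluate $F_\alpha$ at the parameters $N^{-3/2}q_e$. Then*
$$N^{5/2}F_\alpha(\ell^N)\to f_\alpha(\ell):=\frac1{(2\pi i)^{2n}}\int_{\mathcal H^{2n}}e^{\theta\cdot\ell}\sum_G\overline W(G)\,d\theta.$$
*The function $f_\alpha$ is continuous, and its Laplace transform is $\sum_G\overline W(G)$. In particular, taking $q=0$, we have $P_\alpha(\ell^N)\to f_\alpha(\ell)/\bar\kappa(|\ell|)$.*

*Proof.* Extract the coefficient by Cauchy's formula. Each $z_i$ runs over the boundary of $\Delta\setminus\{|1-z|<1/N\}$. In the variable $\theta=N(1-z)$, this contour follows $\mathcal H$ up to a distance of order $N$ and closes along an arc on which $|\theta|\asymp N$. On the whole contour $|z_i|^{-\ell_i^N-1}\lesssim e^{-\delta|\theta_i|}$ for some $\delta>0$.

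Replace each $\lambda_C$ by $N^{-3/2}\lambda_C$. Each cell gives a factor $N^{-5/2}$ and each bridge gives $N^{-1/2}$. Each link, and each of the $2n+2|G|$ pairs $i\sim C$, gives $N^{3/2}$. The product is $N^{2n-5/2}$ for every diagram, and the rescaled integrand converges pointwise to that of $\overline W(G)$.

It remains to dominate it. With $t_i=\sqrt{1-z_i}$ we have $|\arg t_i|\le3\pi/10$ and
$$B_{ij}=-\frac{t_i^2+t_it_j+t_j^2-t_i^2t_j^2}{(t_i+t_j)z_iz_j}.$$
So $N^{1/2}|B_{ij}|\lesssim|\theta_i|^{1/2}+|\theta_j|^{1/2}$. By Lemma 2.1, the other factors are bounded by a constant times
$$\prod_C\frac{\lambda_C^{2/3}}{(1+\lambda_C)^{k_C}}\prod_e\frac1{\lambda_{e^+}+\lambda_{e^-}},\tag{3.4}$$
where $k_C\ge1$ is the number of segments touching $C$.

Every tree of the forest has a cell with $k_C\ge2$. If $G\ne\emptyset$, take a cell next to a bridge. If $G=\emptyset$, use $2n>n+1$. Root the tree at this cell and integrate from the leaves inward. Each step is bounded by $\int_0^\infty\lambda^{-1/3}(1+\lambda)^{-1}d\lambda$, and the root by $\int_0^\infty\lambda^{2/3}(1+\lambda)^{-2}d\lambda$. Thus (3.4) is integrable, which proves the convergence and the continuity.

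For real $\theta_i>0$, the same bounds give
$$N^{5/2-2n}\widehat F_\alpha(1-\theta/N)\to\sum_G\overline W(G).$$
The left side is a Riemann sum for the Laplace transform of $f_\alpha$. It is dominated because $F_\alpha(\ell)\lesssim|\ell|^{-5/2}$, which is integrable near the origin in dimension $2n\ge4$. ∎

### 3.5 Four segments

From now on $q=0$. Define $\phi_\lambda$ and $\Lambda_\lambda$ by
$$\sum_{a\ge1}\phi_\lambda(a)z^a=\frac1{x(z)+\lambda},\qquad\sum_{b\ge1}\Lambda_\lambda(b)z^b=\int\frac{\rho(d\mu)}{(x(z)+\mu)(\lambda+\mu)}=\frac{1-v^2-z}{x(z)-\lambda}.$$
The last equality follows from Lemma 2.1, since $x(1-v^2)=\lambda$. Let $\widetilde Q_{a,b,c,d}$ be the probability that the two black segments, of lengths $a$ and $c$, are in the same cluster.

**Corollary 3.3.** *For all $a,b,c,d\ge1$,*
$$\kappa_{a+b+c+d}\,\widetilde Q_{a,b,c,d}=\int\Lambda_\lambda(b)\Big[\phi_\lambda(a)\phi_\lambda(c)\Lambda_\lambda(d)-\sum_{i=1}^a\sum_{j=1}^c\phi_\lambda(i)\phi_\lambda(j)\,\kappa_{a+c+d+1-i-j}\Big]\rho(d\lambda).$$

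*Proof.* There are two diagrams. The empty one gives the first term. The bridge $\{1,3\}$ gives $B_{13}M_2M_4$, where
$$M_k=\iint\frac{\rho(d\lambda)\rho(d\mu)}{(x_1+\lambda)(x_3+\lambda)(\lambda+\mu)(x_k+\mu)}.$$
For $n=1$ there is only one pattern, so Theorem 3.1 reads
$$\iint\frac{\rho(d\lambda)\rho(d\mu)}{(x_1+\lambda)(\lambda+\mu)(x_k+\mu)}=\sum_{a,d\ge1}\kappa_{a+d}\,z_1^az_k^d.$$
Taking a divided difference in $z_1$ gives
$$-B_{13}M_k=\sum_{i,j\ge0,\ d\ge1}\kappa_{i+j+d+1}\,z_1^iz_3^jz_k^d.\tag{3.5}$$
Use this with $k=4$ and extract coefficients. ∎

The continuum versions of $\phi$ and $\Lambda$ are
$$\bar\phi_\lambda(a)=\sum_{k\ge0}\frac{(-\lambda)^ka^{(3k+1)/2}}{\Gamma(\frac{3k+3}2)},\qquad\bar\Lambda_\lambda(b)=\frac1\pi\int_0^\infty\frac{r^{3/2}e^{-rb}\,dr}{r^2-r\lambda^{2/3}+\lambda^{4/3}}.$$
The first is a Mittag-Leffler function, with Laplace transform $(\theta^{3/2}+\lambda)^{-1}$. The second has Laplace transform
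$$\int\frac{\bar\rho(d\mu)}{(\theta^{3/2}+\mu)(\lambda+\mu)}=\frac{\theta-\lambda^{2/3}}{\theta^{3/2}-\lambda},$$
as one sees from the jump across the negative axis.

Invert the first transform along $\mathcal H/a$, and bound the denominator in $\bar\Lambda$ from below by $\frac34\max(r^2,\lambda^{4/3})$. This gives
$$|\bar\phi_\lambda(a)|\lesssim\frac{a^{1/2}}{1+\lambda a^{3/2}},\qquad0\le\bar\Lambda_\lambda(b)\lesssim\min\big(b^{-1/2},\ \lambda^{-4/3}\bar\kappa(b)\big).\tag{3.6}$$

**Corollary 3.4.** *The scaling limit of $\widetilde Q$ is*
$$\frac1{\bar\kappa(a+b+c+d)}\int_0^\infty\bar\Lambda_\lambda(b)\Big[\bar\phi_\lambda(a)\bar\phi_\lambda(c)\bar\Lambda_\lambda(d)-\int_0^a\!\!\int_0^c\bar\phi_\lambda(a')\bar\phi_\lambda(c')\,\bar\kappa(a-a'+c-c'+d)\,dc'\,da'\Big]\bar\rho(d\lambda).$$

*Proof.* Let $\overline M_k$ be the continuum version of $M_k$. Passing to the limit in (3.5), as in Theorem 3.2, shows that
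$$\frac{\theta_1^{3/2}-\theta_3^{3/2}}{\theta_1-\theta_3}\,\overline M_k=\int_{\mathbb R_+^3}e^{-\theta_1a-\theta_3c-\theta_kd}\,\bar\kappa(a+c+d)\,da\,dc\,dd.\tag{3.7}$$
Hence the $\lambda$-integral in the statement has Laplace transform $\sum_G\overline W(G)$. Fubini's theorem applies because, for fixed $\theta>0$, the transforms of $|\bar\phi_\lambda|$ and $\bar\Lambda_\lambda$ are $O((1+\lambda)^{-5/6})$ and $O((1+\lambda)^{-1/3})$. By (3.6) the integral is continuous in $a,b,c,d$, so it equals $f_\alpha$. ∎

## 4 Half plane crossing probabilities

### 4.1 From the disc to the half plane

Color the boundary of the half plane UIPT with $2n-1$ consecutive alternating segments, the first and last of them black, and color the rest white. Let $Q_\alpha(\ell)$ be the probability of the pattern $\alpha$, where now $\ell=(\ell_1,\dots,\ell_{2n-1})$.

**Lemma 4.1.** *Uniformly in $\ell$, we have $Q_\alpha(\ell)-P_\alpha(\ell,d)\to0$ as $d/|\ell|\to\infty$.*

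*Proof.* Let $a=|\ell|$. Pretend that all $a$ vertices of the finite segments are black, and explore the interface that starts at their left end. Let $S_k$ be the length of the black segment after $k$ steps, and $S'_k$ the net change in the white boundary to its left. Stop at the first time $T$ that $S_T\le0$.

At that time a path that is white in the true coloring separates the $a$ vertices from infinity. So the true link pattern is determined by the steps taken and the contents of the finite polygons they enclose.

Both $S$ and $S'$ are centered random walks attracted to the spectrally negative $3/2$-stable process [1, §§2.3, 3.2]. Therefore $T/a^{3/2}$ is tight, uniformly in $a$, and so is
$$K=a^{-1}\max_{k\le T}\big(|S_k|+|S_k'|\big).$$

Once $d>2Ka+2$, the same steps are possible in the polygon of perimeter $m=a+d$. By §2.1 their probability there is the half plane probability times $\kappa_{m'}/\kappa_m$, where $m'=d+S_T+S'_T$. The enclosed polygons have the same conditional law in both settings. For bounded $K$ the ratio tends uniformly to 1, and the lemma follows. ∎

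The uniformity lets us exchange limits in Theorem 3.2.

**Corollary 4.2.** *If $n\ge2$ and $\ell^N/N\to\ell\in(0,\infty)^{2n-1}$, then both limits below exist, and*
$$\lim_{N\to\infty}Q_\alpha(\ell^N)=\lim_{d\to\infty}\frac{f_\alpha(\ell,d)}{\bar\kappa(d)}.$$

### 4.2 Three segments

**Theorem 4.3.** *For all $a,b,c\ge1$,*
$$Q_{a,b,c}=\int\Lambda_\lambda(b)\Big[\frac{v^2}{\lambda^2}\phi_\lambda(a)\phi_\lambda(c)-\sum_{i=1}^a\phi_\lambda(i)\sum_{j=1}^c\phi_\lambda(j)\Big]\rho(d\lambda),\tag{4.1}$$
*and the scaling limit is*
$$\overline Q(a,b,c)=\int_0^\infty\bar\Lambda_\lambda(b)\Big[\lambda^{-4/3}\bar\phi_\lambda(a)\bar\phi_\lambda(c)-\int_0^a\bar\phi_\lambda\int_0^c\bar\phi_\lambda\Big]\bar\rho(d\lambda).\tag{4.2}$$

*Proof.* We let $d\to\infty$ in Corollaries 3.3 and 3.4. For (4.2), note that $\bar\Lambda_\lambda(d)/\bar\kappa(d)\to\lambda^{-4/3}$, and that (3.6) provides domination.

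For (4.1), put $t=\sqrt{1-z}$. The generating function of $\Lambda_\lambda$ equals
$$\frac{(1-t^2)(1-v^2)(t+v)}{(1-v^2)t^2+vt+v^2},$$
which has no pole with $\operatorname{Re}t\ge0$. Move the Cauchy contour onto the cut $[1,\infty)$. With $X=(z-1)^{3/2}/z$, this gives
$$\Lambda_\lambda(d)=\frac1\pi\int_1^\infty\frac{z-1+v^2}{X^2+\lambda^2}\,Xz^{-d-1}dz,\qquad\kappa_{d+1}=\frac1\pi\int_1^\infty Xz^{-d-1}dz.$$
The fraction is $O(v^{-4})$ uniformly in $z$, and tends to $v^2/\lambda^2$ as $z\to1$. Hence $\Lambda_\lambda(d)/\kappa_d\to v^2/\lambda^2$. Since $v^{-4}$ is $\rho$-integrable, dominated convergence gives (4.1). ∎

**Corollary 4.4.** *All the numbers $Q_{a,b,c}$ and $\widetilde Q_{a,b,c,d}$ lie in $\mathbb Q+\mathbb Q\sqrt3/\pi$.*

*Proof.* Each has the form $\pi^{-1}\int_0^{\sqrt3/2}R(v)\sqrt{3-4v^2}\,dv$ with $R\in\mathbb Q[v,(1-v^2)^{-1}]$.

For the even part of $R$, substitute $v^2=3\tau^2/(1+4\tau^2)$. We get the integral over $(0,\infty)$ of an even rational function with rational coefficients and poles only at $\pm i$ and $\pm i/2$. It lies in $\mathbb Q\pi$.

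For the odd part, substitute $r=\sqrt{3-4v^2}$. We get the integral over $[0,\sqrt3]$ of an element of $\mathbb Q[r^2,(1+r^2)^{-1}]$. It lies in $\mathbb Q\sqrt3+\mathbb Q\pi$. ∎

These substitutions give the two values in the introduction, and also $Q_{1,2,1}=\frac{77}{96}-\frac{9\sqrt3}{8\pi}$. The three values satisfy the relation $Q_{1,1,1}=\frac13Q_{2,1,1}+\frac13Q_{1,2,1}+\frac18$, which comes from one exploration step.

### 4.3 An elementary formula

**Theorem 4.5.** *With $g$ as in (1.1) and independent standard Gaussians $N_1,N_2,N_3$,*
$$\overline Q(a,b,c)=\mathbb E\,g\big(\sqrt a\,|N_1|,\sqrt b\,|N_2|,\sqrt c\,|N_3|\big).$$

*Proof.* Let $\widehat Q$ be the Laplace transform of $\overline Q$ at $\theta_i=t_i^2$, with $t_i>0$. Write $\mathcal Lh=\int_{\mathbb R_+^3}e^{-t\cdot y}h(y)\,dy$.

The density of $\sqrt{2a}\,|N_1|$ at $y$ has Laplace transform $e^{-t_1y}/t_1$ in $a$. The function $g$ is homogeneous of degree 0, because $\sum_{j,k}\omega^{-j-k}=0$. Both sides of the theorem are continuous, so it suffices to prove
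$$t_1t_2t_3\widehat Q=\mathcal Lg.$$

*The transform of $\overline Q$.* Put $U=(t_1+t_2)(t_2+t_3)$ and $V=t_1^2+t_1t_3+t_3^2$. The right side of (3.7) is the second divided difference of $\theta^{3/2}$. This gives
$$\overline M_2=\frac{t_1t_2+t_2t_3+t_1t_3}{UV}.$$
By (4.2), with $\lambda=v^3$,
$$\widehat Q=\frac{3\sqrt3}{2\pi}\int_0^\infty\frac{(t_2+v)\,dv}{(t_1^3+v^3)(t_3^3+v^3)(t_2^2+t_2v+v^2)}-\frac{\overline M_2}{t_1^2t_3^2}.$$
Use $t_2(t_2+v)=(t_2^2+t_2v+v^2)-v^2$ and $\int_0^\infty(t^3+v^3)^{-1}dv=2\pi/(3\sqrt3\,t^2)$. We obtain
$$t_1t_2t_3\widehat Q=\frac{t_2}{t_1t_3U}+\frac{t_1+t_3}{UV}-J,\tag{4.3}$$
where
$$J=\frac{3\sqrt3}{2\pi}\int_0^\infty\frac{t_1t_3v^2\,dv}{(t_1^3+v^3)(t_3^3+v^3)(t_2^2+t_2v+v^2)}.$$

In $J$, write $\frac{\sqrt3\,v/2}{t_2^2+t_2v+v^2}=\operatorname{Im}\frac1{t_2-\omega v}$ and substitute $u=-\omega v$. Then expand using $\frac{tu}{t^3-u^3}=\frac13\sum_j\frac{\omega^{-j}}{t-\omega^ju}$. The result is
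$$J=\frac1{3\pi}\operatorname{Im}\Big(\omega\sum_{j,k=0}^2\omega^{-j-k}I_{jk}(-\pi/3)\Big),$$
where
$$I_{jk}(\beta)=\int_0^{e^{i\beta}\infty}\Big(\frac1{(t_1-\omega^ju)(t_2+u)(t_3-\omega^ku)}-\frac1{t_1t_2t_3(1+u)}\Big)\frac{du}u.$$
The subtracted term makes each integral converge at $0$, and cancels in the sum.

*Inverting the integrals.* If $|\beta|\le\pi/2$ and $\operatorname{Re}(e^{i\beta}\zeta)>0$, then
$$\int_0^{e^{i\beta}\infty}\Big(e^{-u\zeta}-\frac1{1+u}\Big)\frac{du}u=-\log\zeta-\gamma,$$
where $\gamma$ is Euler's constant. Apply this to $\zeta=\xi\cdot y$. By Fubini's theorem, and continuity in $\xi$ up to the boundary of the half plane,
$$I_{jk}(\beta)=-\mathcal L\big[\log(y_2-\omega^jy_1-\omega^ky_3)+\gamma\big]\tag{4.4}$$
whenever $1,-\omega^j,-\omega^k$ all lie in $\{\operatorname{Re}(e^{i\beta}\xi)\ge0\}$. The logarithm is the branch that is continuous on this half plane away from $0$ and vanishes at $1$.

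We rotate each ray from $-\pi/3$ to an angle at which (4.4) applies.

- For $j,k\in\{0,2\}$ take $\beta=-\pi/2$. No pole is crossed. The logarithm for $j=k=0$ has imaginary part $\pi\mathbf 1_{y_1+y_3>y_2}$.
- For $(j,k)=(1,1),(1,2),(2,1)$ take $\beta=0$. No pole is crossed.
- For $(j,k)=(0,1)$ take $\beta=\pi/2$. The pole at $u=t_1$ is crossed, and
$$I_{01}(-\pi/3)=I_{01}(\pi/2)-\frac{2\pi i}{t_1(t_1+t_2)(t_3-\omega t_1)}.$$
The case $(1,0)$ is the same, with $t_1$ and $t_3$ exchanged.

Let $\Sigma$ be the real part of the sum in (1.1). Apart from $(0,0)$, the terms of that sum come in conjugate pairs. So the logarithms just chosen, with their coefficients $\omega^{-j-k}$, add up to $\Sigma+i\pi\mathbf 1_{y_1+y_3>y_2}$. Consequently
$$-J=\mathcal L\Big[\frac{\Sigma}{2\sqrt3\,\pi}-\frac16\mathbf 1_{y_1+y_3>y_2}\Big]+\frac1{3V}\Big(\frac{t_1+2t_3}{t_1(t_1+t_2)}+\frac{2t_1+t_3}{t_3(t_2+t_3)}\Big).$$

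*The rational terms.* Clearing denominators shows that
$$\frac{t_1+t_3}{UV}+\frac1{3V}\Big(\frac{t_1+2t_3}{t_1(t_1+t_2)}+\frac{2t_1+t_3}{t_3(t_2+t_3)}\Big)=\frac{2(t_1+t_2+t_3)}{3t_1t_3U}.$$
The three indicators in (1.1) have transforms
$$\frac{t_2+t_3}{t_1t_3U},\qquad\frac{t_1+t_2}{t_1t_3U},\qquad\frac{t_1+t_2+t_3}{t_1t_3U},$$
in that order. The first term of (4.3) is the sum of the first two minus the third. The third indicator therefore has total coefficient $-1+\frac23-\frac16=-\frac12$, and (4.3) equals $\mathcal Lg$. ∎

As $y_3\to\infty$ we have $\Sigma\to-\sqrt3\,\pi$, so $g\to\mathbf 1_{y_1>y_2}$. The Gaussian average of this limit is Angel's $\frac2\pi\arctan\sqrt{a/b}$.

Theorem 4.5 also evaluates a probability for stable processes. Let $Y,Y'$ be independent spectrally negative $3/2$-stable processes started at $a$ and $b$, which first become negative at times $T$ and $T'$. By [1, Corollary 4.2],
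$$\mathbb P\big(T'<T,\ |Y'_{T'}|<c\big)=\mathbb E\,g\big(\sqrt a\,|N_1|,\sqrt b\,|N_2|,\sqrt c\,|N_3|\big).$$
The symmetry of the left side in $a$ and $c$, which was deduced in [1] from the symmetry of the map, is visible in (1.1).
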